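\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ff}{\mathbb{F}_2}
\newcommand{\Xx}{\mathbb{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\defi}[1]{\emph{#1}}
\newcommand{\Sing}{\mathop{\mathrm{Sing}}\nolimits}
\newcommand{\ord}{\mathop{\mathrm{ord}}\nolimits}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Topological types of nodal hypersurfaces}
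\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order of growth in the higher dimensional Severi problem is determined: for every $n\ge 3$, the nodal hypersurfaces of even degree $d$ in $\Pp^n$ fall into $\exp(\Theta(d^n))$ irreducible families and into $\exp(\Theta(d^n))$ homeomorphism types. For $n\ge 4$ the number of homeomorphism types has the same order of growth when arbitrary isolated singularities are allowed.
\end{abstract}

\maketitle

\section{Introduction}

A complex hypersurface $X\subset \Pp^n$ is called \defi{nodal} if all its singular points are ordinary double points. The nodal hypersurfaces of degree $d$ with $\delta$ nodes form the \defi{Severi variety} $V(n,d,\delta)$. Severi's problem concerns the components of this variety, and its topological side is the question: {\em how far are the degree and the number of nodes from determining the topology of $X$?}

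For plane curves the answer is Harris' theorem \cite{Ha}: the irreducible curves with given $d$ and $\delta$ form one irreducible family. In higher dimensions the homology of $X$ depends on the position of the nodes. This is recorded by the defect \cite{Cl} and, for surfaces, by the binary code of even sets of nodes \cite{Be}, \cite{Ca}. Severi varieties of surfaces can be reducible, and in low degrees their components have been studied through these codes, see \cite{Ca2}.

Let $T(n,d)$ be the number of homeomorphism types of nodal hypersurfaces of degree $d$ in $\Pp^n$, and let $I(n,d)$ be the number of irreducible components of $V(n,d,\delta)$, summed over $\delta$. We show that the logarithms of both numbers have order $d^n$.

\begin{theorem}\label{th:main}
Fix $n\ge 3$ and put $N=(n+1)(d-1)^n$. As $d$ tends to infinity through even values,
\[
2^{(1-o(1))(d/4n)^n}\ \le\ T(n,d)\ \le\ I(n,d)\ \le\ (N+1)\exp N .
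\]
If $n\ge 4$, the two outer bounds also hold for the number of homeomorphism types of all hypersurfaces of degree $d$ with isolated singularities.
\end{theorem}

Since $\delta\le N$, the lower bound is already attained for a single value of $\delta$. So there are $\exp(cd^n)$ pairwise non-homeomorphic hypersurfaces having the same degree, the same number of nodes and no other singularities, where $c>0$ depends only on $n$.

The closest asymptotic result that we know is real: Kharlamov and Orevkov \cite{KO} proved that non-singular real plane curves of degree $d$ have $\exp(\Theta(d^2))$ isotopy types, and they gave the lower bound $\exp(cd^n)$ for real hypersurfaces. Their examples are non-singular, so the corresponding complex hypersurfaces are all diffeomorphic. In the complex nodal case we know of no earlier lower bound of this order. From above, the general estimate of Basu and Vorobjov \cite{BV} gives $\exp(O(d^n\log d))$ homotopy types.

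The difficulty in the lower bound is that nodes carry no local information. A homeomorphism may permute them, and the homology groups of $X$ give far too few invariants. One must first give topological labels to about $d^n$ nodes, and then record one more bit at each of them without making any singularity worse.

\smallskip

The proof has three steps.

\noindent
{\em Step 1}. The total Milnor number is the multiplicity of the discriminant. A set on which it is constant may have very large codimension $j$, but its equations then vanish to orders at least $1,2,\dots,j$. This gains a factor $j!$ in B\'ezout's theorem and removes the logarithm from the exponent (\S\ref{sec:fam}).

\smallskip
\noindent
{\em Step 2}. We attach to $X$ a binary code which is invariant under homeomorphisms. Subvarieties which lie on $X$ (for even $n$) or touch $X$ (for odd $n$) give words of this code. A Lefschetz theorem shows that there are hardly any other words (\S\ref{sec:code}).

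\smallskip
\noindent
{\em Step 3}. For each subset $S$ of a grid of $m^n$ points we construct a nodal hypersurface of degree about $4nm$. Linear subvarieties label the points of the grid, and one more family of subvarieties singles out $S$ (\S\ref{sec:grid}). We then check that few subsets can give the same code (\S\ref{sec:proof}).

\smallskip

Two classical ideas enter here. Nodes are produced by substituting products of linear forms into a quadratic form, in the manner of B.~Segre \cite{Se}, and the relation between contact surfaces and even sets is that of \cite{Be}, \cite{Ca}. Our upper bound holds in every degree. The lower bound is proved only in even degrees, and we do not determine the constant in the exponent.

\section{Definitions and notations}\label{sec:def}

We fix $n\ge 3$ and set $k=\lfloor n/2\rfloor$. Implied constants depend only on $n$. Homology and cohomology have coefficients in $\Ff$.

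Let $F$ be a form of degree $d\ge2$ such that $X=\{F=0\}\subset\Pp^n$ has isolated singularities. We write $X^\circ=X\setminus\Sing X$, and $\mu(F)$ denotes the sum of the Milnor numbers of $X$. In the projective space of forms of degree $d$, let $W_\delta$ be the set of those $F$ with isolated singularities and $\mu(F)=\delta$. The Severi variety $V(n,d,\delta)$ is open in $W_\delta$.

Suppose that $X$ is nodal. Near a node $p$ there are coordinates in which $X=\{z_1^2+\dots+z_n^2=0\}$. The link $L_p$ is therefore the Stiefel manifold of the vectors $a+ib$ with $a,b\in\Rr^n$ orthonormal. Its cohomology groups are those of $S^{n-2}\times S^{n-1}$. In particular $H^{n-2}(L_p)=\Ff$, and the nodes are exactly the points at which $X$ is not a homology manifold.

\begin{definition}
The \defi{code} $\CC(X)$ is the image of the restriction map
\[
H^{n-2}(X^\circ)\longrightarrow \bigoplus_{p\in\Sing X}H^{n-2}(L_p)=\Ff^{\,\Sing X}.
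\]
Its elements, the \defi{words}, are viewed as functions on $\Sing X$.
\end{definition}

The group $H^{n-2}(L_p)$ is the limit of the cohomology of the punctured neighbourhoods of $p$. Hence a homeomorphism between nodal hypersurfaces induces a bijection of the nodes which identifies the codes. For $n=3$ the words are the branch sets of the double covers of $X$ ramified only at nodes, as in \cite{Be}.

\begin{definition}
A \defi{contact variety} of $X$ is a smooth irreducible subvariety $Z\subset\Pp^n$ of codimension $k$ such that:
\begin{enumerate}
\item if $n$ is even, $F_{|Z}=0$;
\item if $n$ is odd, $F_{|Z}=G^2_{|Z}$ for a form $G$ which is not identically zero on $Z$.
\end{enumerate}
\end{definition}

\begin{example}
Let $n=3$ and $F=C^2-AB$, where $A,B,C$ are general forms of even degree $e$. The nodes are the $e^3$ points $A=B=C=0$, and $\{A=0\}$ is a contact variety of even degree. By Proposition \ref{p:words} below, the constant function $1$ is a word.
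\end{example}

\section{Families with constant Milnor number}\label{sec:fam}

Let $\Delta$ be the discriminant of forms of degree $d$. It is an irreducible homogeneous polynomial of degree $N=(n+1)(d-1)^n$. If $F$ has isolated singularities and $G$ is a form of degree $d$ which vanishes at none of them, then
\begin{equation}\label{eq:ord}
\ord_{t=0}\Delta(F+tG)=\mu(F).
\end{equation}
Indeed, replace $F$ by a general nearby form $F'$. The left side counts the singular members of the pencil $F'+tG$ with $t$ small. These correspond to the Morse points of $F'/G$ near $\Sing X$, and there are $\mu(F)$ of them. Taking $G$ general, we recover the known fact that $\mu(F)$ is the multiplicity of $\Delta$ at $F$, see \cite{Di}. So $W_\delta$ is locally closed, and it is empty for $\delta>N$.

\begin{proposition}\label{p:count}
The degrees of the irreducible components of $W_\delta$ of codimension $j$ add up to at most $N^j/j!$. In particular $W_\delta$ has at most $\exp N$ irreducible components.
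\end{proposition}

\begin{proof}
The case $j=0$ is trivial, so let $j\ge1$.

\noindent
{\bf Step 1.} Take a general linear subspace $\Lambda$ of dimension $j$ in the space of forms. It meets the components of codimension $j$ in a finite set $\Theta$, whose cardinality is the sum to be estimated. We may assume $\Theta\ne\emptyset$. The points of $\Theta$ are isolated in $W_\delta\cap\Lambda$. Choose $G$ which vanishes at no singular point of any member of $\Theta$, and expand
\[
\Delta(F+tG)=\sum_i\Delta_i(F)\,t^i,\qquad \deg\Delta_i=N-i .
\]
Fix $F\in\Theta$. Formula \eqref{eq:ord} applies to all forms close to $F$, and these have $\mu\le\delta$. Near $F$, the set $W_\delta$ is therefore defined by $\Delta_0=\dots=\Delta_{\delta-1}=0$. So these $\delta$ equations isolate $F$ in $\Lambda$, and $j\le \delta$. Moreover $\Delta_i$ is, up to a constant, a derivative of $\Delta$ of order $i$. It vanishes at $F$ to order at least $\delta-i$.

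\noindent
{\bf Step 2.} For $1\le i\le j$, let $g_i$ be a general form of degree $N$ in the ideal $(\Delta_0,\dots,\Delta_{\delta-i})$. It vanishes to order at least $i$ at each $F\in\Theta$. The zero set of this ideal in $\Lambda$ has dimension at most $i-1$ at $F$, because $i-1$ further equations reduce it to a point. By descending induction on $i$, the set $\{g_j=\dots=g_i=0\}\cap\Lambda$ has dimension $i-1$ at $F$: the previous set has pure dimension $i$, so none of its components lies in the base locus of the system to which $g_i$ belongs.

Every point of $\Theta$ is thus an isolated solution of $g_1=\dots=g_j=0$ in $\Lambda$, of multiplicity at least $j!$. B\'ezout's theorem gives $j!\,\#\Theta\le N^j$.
\end{proof}

The next statement is standard. The same passage from a constant total number to local rigidity, and then to the h-cobordism theorem, is carried out for polynomial functions in \cite{BT}.

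\begin{proposition}\label{p:rigid}
The homeomorphism type of $X$ is locally constant on $V(n,d,\delta)$. If $n\ge4$, it is locally constant on $W_\delta$.
\end{proposition}

\begin{proof}
Choose disjoint Milnor balls around the singular points of $X$, and let $X'$ be a close member of the same set. By Ehresmann's theorem, the parts of $X$ and $X'$ outside the open balls are diffeomorphic. It is enough to see that, for each ball $B$, the set $X'\cap B$ is a cone over its boundary, since the diffeomorphism then extends radially.

The sum of the Milnor numbers in a ball cannot increase, and the total is unchanged. So this sum is unchanged in every ball. In the nodal case each ball contains one node of $X'$, and the Morse lemma with parameters applies.

In general, the non-splitting theorem \cite{La}, \cite{Le} says that a small deformation whose whole Milnor number lies on one fibre has a single singular point. For $n\ge 4$, L\^e and Ramanujam \cite{LR} proved that the part of $X'\cap B$ outside a Milnor ball of that point is then a product cobordism. Hence $X'\cap B$ is a cone.
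\end{proof}

\section{The code via contact varieties}\label{sec:code}

\begin{proposition}\label{p:words}
Let $Z_1,\dots,Z_q$ be contact varieties of a nodal hypersurface $X$ such that $\sum\deg Z_i$ is even. Then
\[
p\longmapsto \#\{i\mid p\in Z_i\}\bmod 2
\]
is a word of $\CC(X)$.
\end{proposition}

\begin{proof}
Suppose first that $n=2k$. Each $Z_i\cap X^\circ$ is a closed submanifold of $X^\circ$ of real codimension $n-2$. Its dual class restricts to zero on $L_p$ if $p\notin Z_i$. If $p\in Z_i$, the restriction is dual to the sphere $Z_i\cap L_p$. In the coordinates of \S\ref{sec:def}, the space $T_pZ_i$ is isotropic of dimension $k$, so taking real parts maps it isomorphically onto $\Rr^n$. The projection $L_p\to S^{n-1}$, $a+ib\mapsto a$, therefore has degree $\pm1$ on that sphere, and the restriction is not zero. The sum of the dual classes gives the word.

Suppose now that $n=2k+1$, and put $Z=\bigcup Z_i$. Let $\tau_i\in H^{2k}_{Z_i}(\Pp^n)$ be the Thom class. Its restriction to $X^\circ$ is the class of the intersection cycle of $Z_i$ with $X^\circ$. This cycle is divisible by $2$, so the restriction vanishes, also as a class with supports. Since the total degree is even, $\sum\tau_i$ is the coboundary of a class $\lambda\in H^{2k-1}(\Pp^n\setminus Z)$. The restriction of $\lambda$ to $X^\circ\setminus Z$ therefore extends to a class in $H^{n-2}(X^\circ)$.

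A generator of $H_{n-2}(L_p)$ is represented by a cycle $\gamma$ disjoint from $Z$, by general position. The value of $\lambda$ on $\gamma$ is the sum of the linking numbers of $\gamma$ with the $Z_i$ in a ball around $p$. Each of these depends only on the class of $\gamma$ in $L_p$, again because $\tau_i$ restricts to zero. It is $0$ if $p\notin Z_i$.

Let $p\in Z_i$. The form $\sum z_j^2$ has rank at most one on $T_pZ_i$, which has dimension $k+1$. So $T_pZ_i=R^\perp$, with $R$ isotropic of dimension $k$. Take a real unit vector $a$ orthogonal to $R$, and let
\[
\gamma=\{\varepsilon(a+ib)\mid b\in\Rr^n,\ |b|=1,\ b\perp a\}.
\]
The real vectors of $R^\perp$ are the multiples of $a$. Hence $b\mapsto ib$ is a real isomorphism from $a^\perp\cap\Rr^n$ onto $\Cc^n/T_pZ_i$. For small $\varepsilon$ the sphere $\gamma$ thus links $Z_i$ once. It represents the generator, and the linking number is $1$.
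\end{proof}

\begin{proposition}\label{p:size}
Let $Y$ be a union of $\kappa$ contact varieties of a nodal hypersurface $X$. Assume that $X$ is a general member of a linear system which embeds $U=\Pp^n\setminus Y$. Then $\dim\CC(X)\le\kappa+1$.
\end{proposition}

\begin{proof}
A general hyperplane section of a smooth quasi-projective variety of dimension $n$ is smooth and has the same cohomology in degrees less than $n-1$, see \cite[II.1.2]{GM}. So $H^{n-2}(X\cap U)\cong H^{n-2}(U)$. The sequences of cohomology with supports and Poincar\'e duality give
\begin{align*}
\dim H^{n-2}(U)&\le 1+\dim H_{n+1}(Y),\\
\dim H^{n-2}(X^\circ)&\le \dim H^{n-2}(X\cap U)+\dim H^{BM}_n(X^\circ\cap Y).
\end{align*}
If $n$ is even, $Y\subset X$ has real dimension $n$. Then $H_{n+1}(Y)=0$ and the Borel--Moore group has dimension $\kappa$. If $n$ is odd, $Y$ has real dimension $n+1$ and $X\cap Y$ has real dimension $n-1$. The two groups then have dimensions $\kappa$ and $0$.
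\end{proof}

\section{Nodal hypersurfaces attached to a grid}\label{sec:grid}

Let $m\ge2$ and $d=2e$ with $e\ge 2nm$. Write $n=2r+3$ or $n=2r+4$. Take $nm$ general linear forms and multiply them in $n$ groups of $m$. We name the $n$ products
\[
x,\ y,\ z,\ u,\ v\quad (n\text{ odd}),\qquad\qquad x_1,\ x_2,\ y_1,\ y_2,\ u,\ v\quad(n\text{ even}),
\]
where $u=(u_1,\dots,u_r)$ and $v=(v_1,\dots,v_r)$. Their common zero set is the \defi{grid} $\Gamma$. It is a reduced complete intersection of $m^n$ points. So the products generate its homogeneous ideal, and they are local coordinates at each of its points.

Fix $S\subset\Gamma$. For $p\in\Gamma$, let $E_p$ be the product of the $n(m-1)$ linear forms which do not vanish at $p$. It vanishes at all other points of $\Gamma$. Using the $n$ products and the $E_p$ with $p\notin S$, one sees that the forms of degree $nm$ vanishing on $S$ generate the ideal sheaf of $S$. Choose one general such form $T$ if $n$ is odd, and two general such forms $T_1,T_2$ if $n$ is even.

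We call \defi{factors} these one or two forms together with the $nm$ linear forms. By Bertini's theorem, the factors define a simple normal crossing divisor on $\Pp^n\setminus S$. At each point of $S$ the differentials of the new forms are general.

Set $s=3$ for odd $n$ and $s=2$ for even $n$. Define ideals $\ia_0,\dots,\ia_s$, each with $k$ listed generators, and an ideal $\ib$:
\[
\begin{array}{ll}
n\text{ odd}: & \ia_0=(y,v),\ \ \ia_1=(x,u),\ \ \ia_2=(z,u),\ \ \ia_3=(T,u),\\
& \ib=(xzT,\,u);\\[4pt]
n\text{ even}: & \ia_0=(y_1,y_2,v),\ \ \ia_1=(x_1,x_2,u),\ \ \ia_2=(T_1,T_2,u),\\
& \ib=(x_1T_1,\,x_1T_2,\,x_2T_1,\,x_2T_2,\,u).
\end{array}
\]
Let $Y_i$ be the zero set of $\ia_i$. Then $\bigcap Y_i=S$. The zero set of $\ib$ is $Y'=Y_1\cup\dots\cup Y_s$, and that of $\ia_0\ib$ is $Y=Y_0\cup Y'$.

An irreducible component of $Y_i$ is obtained by choosing one factor in each generator of $\ia_i$. It is a smooth complete intersection of codimension $k$. We denote the components of $Y$ by $Z_\alpha$, $\alpha\in\Aa$. The index set $\Aa$ and the degrees of the $Z_\alpha$ do not depend on $S$, and $\#\Aa\le4m^k$.

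A \defi{relation} is a tuple $\ell=(\ell_0,\dots,\ell_s)$ of forms of the same degree, with $\ell_i\in\ia_i$ and $\sum\ell_i=0$. We use two kinds of relations, all of degree at most $2nm$.
\begin{enumerate}
\item \label{it:r1} For $i\ne j$ and listed generators $f$ of $\ia_i$ and $g$ of $\ia_j$, put $\ell_i=fg$ and $\ell_j=-fg$, the other entries being zero.
\item \label{it:r2} Let $E=\sum_{p\in S}E_p$. The form $ET$ vanishes on $\Gamma$, so it is a combination of the $n$ products. Collect the terms in $y,v$ into $\ell_0$, those in $x,u$ into $\ell_1$ and the term in $z$ into $\ell_2$, and put $\ell_3=-ET$. For even $n$ each $T_j$ gives a relation in the same way, with $\ell_2=-ET_j$.
\end{enumerate}
Let $\ell$, and for even $n$ also $\ell'$, be combinations of degree $e$ of these relations, with forms as coefficients. Let $H$ be a combination of degree $d$ of the generators of $\ia_0\ib$. We denote by $\PP$ the vector space of all these coefficients.

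For odd $n$, the four equations $\ell_i=0$ define lines in general position in the projective plane $\sum\ell_i=0$. Fix a smooth conic $Q=0$ tangent to the four lines. If $A,B,C$ are suitable non-zero constant multiples of any three of the $\ell_i$, then
\begin{equation}\label{eq:Q}
Q=A^2+B^2+C^2-2AB-2BC-2CA=(C-A-B)^2-4AB .
\end{equation}
We set $F=F_0+H$, where
\[
F_0=Q(\ell)\quad(n\text{ odd}),\qquad
F_0=\ell_0\ell_1'-\ell_1\ell_0'=\ell_1\ell_2'-\ell_2\ell_1'\quad(n\text{ even}).
\]

\begin{theorem}\label{th:nodal}
For a general point of $\PP$, the hypersurface $X_S=\{F=0\}$ is nodal, every point of $S$ is a node, and every $Z_\alpha$ is a contact variety.
\end{theorem}

\begin{proof}
Regard $F$ locally as a function on $\Pp^n\times\PP$, with zero set $\Xx$. Call a point of $\Xx$ \defi{bad} if it is a critical point of $F$ at which the Hessian has rank less than $n$. Here derivatives are taken in all the variables. The main task is to show that the bad points have codimension greater than $n$ in $\Pp^n\times\PP$.

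\noindent
{\bf Step 1.} We choose coordinates near a point $p\notin S$. The factors vanishing at $p$ are part of a system of local coordinates $w$ on $\Pp^n$. After division by units, the $n$ products and the forms $T$, $T_j$ become square-free monomials in pairwise disjoint sets of these coordinates. A form which does not vanish at $p$ becomes the monomial $1$.

Choose $j$ with $p\notin Y_j$. Expand $H$, and the entries $\ell_i$, $\ell_i'$ with $i\ne j$, in the monomial generators of their ideals. Some generator $g$ of $\ia_j$ is a unit at $p$. The relations \eqref{it:r1} containing $g$ allow one to vary each coefficient of each of these entries separately, and the coefficients of $H$ can be varied separately by its definition. So the expansions can be chosen in such a way that their coefficients, together with $w$, are part of a system of coordinates on $\Pp^n\times\PP$. We call these coefficients \defi{free}. One may add to a free coefficient any function of the other coordinates.

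We shall often reduce $F$ to the following \defi{standard form}: a sum of $k$ non-constant square-free monomials in disjoint sets of coordinates, to which, for odd $n$, the square of one more coordinate is added. At a critical point, at least two coordinates vanish in each monomial, and so does the squared coordinate. If exactly two vanish in each monomial, the Hessian has rank $n$. Hence the bad points of a standard form have codimension greater than $n$.

\noindent
{\bf Step 2.} We treat the points $p\notin Y'$. If $p\notin Y$, then $H$ is itself a coordinate and $F$ has no critical point. Let $p\in Y_0\setminus Y'$ and take $j=s$. Here $H=\sum f h_f$, where $f$ runs over the $k$ generators of $\ia_0$ and the $h_f$ are free.

For even $n$ we have $F_0\in\ia_0$, and we absorb $F_0$ into the $h_f$. For odd $n$, formula \eqref{eq:Q} gives $F_0\equiv G^2$ modulo $\ell_0$, where $G$ is a non-zero linear combination of $\ell_1$ and $\ell_2$. Since $\ia_1$ and $\ia_2$ are unit ideals at $p$, we may take $G$ as a coordinate, and we absorb $F_0-G^2$ into the $h_f$. In both cases we obtain a standard form.

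\noindent
{\bf Step 3.} Let $p\in Y'\setminus Y_0$ and take $j=0$. Now $H$ is a combination of the generators of $\ib$ with free coefficients. After absorbing all multiples of the $u_i$, and for even $n$ the whole of $F_0$, we get
\[
F=\Phi+\sum_{i=1}^r u_ih_i,\qquad
\Phi=\begin{cases} Q(\alpha x,\beta z,\gamma T)+h\,xzT & (n\text{ odd}),\\[2pt]
\sum_{a,b}h_{ab}\,x_aT_b&(n\text{ even}).\end{cases}
\]
Here $Q$ is written as in \eqref{eq:Q}, and all the coefficients are independent coordinates.

Suppose that one of $x,z,T$, respectively one of $x_1,x_2,T_1,T_2$, does not vanish at $p$. The formulas are symmetric, so we may assume $T=1$, respectively $T_1=1$. Then
\[
\Phi=(\gamma-\alpha x-\beta z)^2+xz\,(h-4\alpha\beta),\quad\text{respectively}\quad
\Phi=\sum_a x_a(h_{a1}+h_{a2}T_2),
\]
and $F$ has standard form.

There remains the locus where these three, respectively four, forms all vanish. At a critical point of $F$ on this locus, two coordinates also vanish in each $u_ih_i$. This imposes at least $n$ independent conditions. If there are exactly $n$, the Hessian has rank $n$ unless $\alpha\beta\gamma=0$, respectively $\det(h_{ab})=0$. So the bad points again have codimension greater than $n$.

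\noindent
{\bf Step 4.} Let $p\in (Y_0\cap Y')\setminus S$. If $n$ is even, there are finitely many such points. At each of them exactly one of $Y_1,Y_2$ meets $Y_0$, and both branches are smooth and transversal. So $\ia_0\ib$ contains an element with non-degenerate quadratic part at $p$. The bad points over $p$ then form a proper algebraic subset of $\{p\}\times\PP$, which has codimension greater than $n$.

Let $n$ be odd. There are finitely many points $p$ lying on $Y_0$ and on two other $Y_i$, say on $Y_1$ and $Y_2$. At such a point $x,y,z,u,v$ are local coordinates. Up to units in the individual terms, we may take $(\ell_0,\ell_1,\ell_2)=(y,x,z)$ and $H=\sum u_iv_i$. The quadratic part of $F$ is then non-degenerate, and we conclude as before. The other pairs are treated in the same way.

Finally, consider the points lying on $Y_0$ and on just one other $Y_i$, say $Y_1$. They form a set of codimension $n-1$ in $\Pp^n$. Take $j=3$. By \eqref{eq:Q}, we have $F_0=G^2+c\,\ell_0\ell_1$, where $c$ is a constant and $G$ is a coordinate. Therefore
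\[
F=G^2+\sum h_{fg}\,fg,
\]
where $f$ and $g$ run over the generators of $\ia_0$ and $\ia_1$, and the $h_{fg}$ are free. Over our set, $\Xx$ is given by $G=0$ and has codimension $n$. The Hessian has rank $n$ there, unless an additional factor vanishes or $\det(h_{fg})=0$.

\noindent
{\bf Step 5.} Let $p\in S$. All entries of all relations vanish at $p$, and $H$ vanishes there to order two. So $p$ is a singular point of every member of the family.

Take for $\ell$, and for even $n$ also for $\ell'$, the relations \eqref{it:r2}, and take $H=\sum u_iv_i$. We adjust the degrees by powers of a linear form not vanishing at $p$. We have $E(p)\neq0$, and the differentials of $T$ or of $T_1,T_2$ at $p$ are general. It follows that
\[
(\ell_0,\ell_1,\ell_2,u,v)\quad(n\text{ odd}),\qquad (\ell_0,\ell_0',\ell_1,\ell_1',u,v)\quad(n\text{ even})
\]
are local coordinates at $p$. The quadratic part of $F$ is thus non-degenerate, and the bad points over $p$ form a proper algebraic subset of $\{p\}\times\PP$.

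\noindent
{\bf Step 6.} We have shown that the bad points have codimension greater than $n$. The tangent space to $\Sing\Xx$ lies in the kernel of the Hessian. Hence, outside an algebraic set of codimension greater than $n$, the set $\Sing\Xx$ is a manifold of codimension $n$ and the Hessian is non-degenerate on its normal spaces.

A general fibre of $\Pp^n\times\PP\to\PP$ misses the excluded set. By Sard's theorem it is transversal to the smooth part of $\Xx$ and to this manifold. So $X_S$ is nodal, and by Step 5 the points of $S$ are nodes.

On $Y_i$ we have $H=0$ and $\ell_i=0$, and for even $n$ also $\ell'_i=0$. So $F$ vanishes on $Y_i$ if $n$ is even. If $n$ is odd, its restriction is the square of a form, by \eqref{eq:Q}. Over a general point of a component $Z_\alpha$, this form is the squared coordinate of Step 2 or Step 3. It is therefore not identically zero on $Z_\alpha$.
\end{proof}

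\section{Proof of the main theorem}\label{sec:proof}

\subsection{The upper bounds}
There are at most $N+1$ non-empty sets $W_\delta$. By Proposition \ref{p:count}, each has at most $\exp N$ irreducible components, and the same is true of its open subset $V(n,d,\delta)$. Irreducible varieties are connected, so Proposition \ref{p:rigid} gives
\[
T(n,d)\le I(n,d)\le (N+1)\exp N.
\]
For $n\ge4$ it gives the same bound for the number of homeomorphism types with isolated singularities.

\subsection{The size of the codes}
Let $d$ be even and large, and put $m=\lfloor d/4n\rfloor$. The generators of $\ia_0\ib$ have degree at most $(n+3)m<d$. So the linear system spanned by $F_0$ and by the forms $H$ embeds $\Pp^n\setminus Y$. For each $S\subset\Gamma$ we choose first a general $F_0$ and then a general $H$. Theorem \ref{th:nodal} and Proposition \ref{p:size} both apply, and
\begin{equation}\label{eq:dim}
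\dim\CC(X_S)\le 4m^k+1 .
\end{equation}

\subsection{Reading the subset from a few words}
For $p\in\Pp^n$, let $\iota(p)\in\Ff^{\Aa}$ be the \defi{incidence vector}, whose entry $\alpha$ is $1$ exactly when $p\in Z_\alpha$. It is determined by the set of factors vanishing at $p$, and this set has at most $n+2$ elements. All incidence vectors therefore belong to a set $\Omega\subset\Ff^\Aa$, independent of $S$, which has $O(m^{n+2})$ elements, each with $O(1)$ non-zero entries.

For $p\in\Gamma$, let $\omega_p\in\Omega$ be the vector determined by the $n$ linear factors through $p$ together with $T$, or with $T_1,T_2$. The linear components occurring in $\omega_p$ have $p$ as their only common point. The points of $S$ are nodes, and $T$, $T_j$ do not vanish on $\Gamma\setminus S$. Hence
\begin{equation}\label{eq:read}
S=\{p\in\Gamma\mid \omega_p\in\iota(\Sing X_S)\}.
\end{equation}

Let $\mathbf d=(\deg Z_\alpha \bmod 2)\in\Ff^\Aa$. This vector has at least $m^k$ non-zero entries, coming from the linear components. For large $m$, the set $\Omega$ therefore injects into $\Ff^\Aa/\langle\mathbf d\rangle$. A random linear map from this quotient to $\Ff^{\,t}$ identifies two given distinct vectors with probability $2^{-t}$. So there is a linear map
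\[
\varphi=(\varphi_1,\dots,\varphi_t):\Ff^\Aa\longrightarrow\Ff^{\,t},\qquad t=O(\log m),
\]
which vanishes at $\mathbf d$ and is injective on $\Omega$. We fix it once, for all $S$.

Each $\varphi_i$ is the sum of the entries corresponding to a set of components of even total degree. By Proposition \ref{p:words}, the function $w_i=\varphi_i\circ\iota$ on $\Sing X_S$ is a word of $\CC(X_S)$. By \eqref{eq:read}, the image of the map
\[
(w_1,\dots,w_t):\Sing X_S\longrightarrow\Ff^{\,t}
\]
determines $S$.

\subsection{Counting homeomorphism types}
Fix $S$, and suppose that $X_{S'}$ is homeomorphic to $X_S$. A homeomorphism carries the $t$ words just defined on $X_{S'}$ to a $t$-tuple of words of $\CC(X_S)$ with the same image in $\Ff^{\,t}$. This tuple determines $S'$. By \eqref{eq:dim}, the number of such subsets $S'$ is at most
\[
(\#\CC(X_S))^t\le 2^{O(m^k\log m)} .
\]
The grid has $2^{m^n}$ subsets and $k<n$, so
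\[
T(n,d)\ \ge\ 2^{\,m^n-O(m^k\log m)}\ =\ 2^{(1-o(1))(d/4n)^n}.
\]
This proves Theorem \ref{th:main}. \qed

\begin{remark}
The last argument uses only the codes, up to permutation of the nodes. So the codes of nodal hypersurfaces of even degree $d$ also form $\exp(\Theta(d^n))$ equivalence classes. In particular, nodal surfaces of even degree $d$ in $\Pp^3$ have $\exp(\Theta(d^3))$ inequivalent codes of even sets.
\end{remark}

\begin{thebibliography}{Ca2}

\bibitem[BV]{BV} S.~Basu, N.~Vorobjov, \emph{On the number of homotopy types of fibres of a definable map}, J. London Math. Soc. 76 (2007), 757--776.

\bibitem[Be]{Be} A.~Beauville, \emph{Sur le nombre maximum de points doubles d'une surface dans $\Pp^3$ $(\mu(5)=31)$}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers (1979), Sijthoff \& Noordhoff, 1980, 207--215.

\bibitem[BT]{BT} A.~Bodin, M.~Tib\u ar, \emph{Topological equivalence of complex polynomials}, Adv. Math. 199 (2006), 136--150.

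\bibitem[Ca]{Ca} F.~Catanese, \emph{Babbage's conjecture, contact of surfaces, symmetric determinantal varieties and applications}, Invent. Math. 63 (1981), 433--465.

\bibitem[Ca2]{Ca2} F.~Catanese et al., \emph{Varieties of nodal surfaces, coding theory and discriminants of cubic hypersurfaces}, arXiv preprint, 2022.

\bibitem[Cl]{Cl} C.H.~Clemens, \emph{Double solids}, Adv. Math. 47 (1983), 107--230.

\bibitem[Di]{Di} A.~Dimca, \emph{Milnor numbers and multiplicities of dual varieties}, Rev. Roumaine Math. Pures Appl. 31 (1986), 535--538.

\bibitem[GM]{GM} M.~Goresky, R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[Ha]{Ha} J.~Harris, \emph{On the Severi problem}, Invent. Math. 84 (1986), 445--461.

\bibitem[KO]{KO} V.M.~Kharlamov, S.Yu.~Orevkov, \emph{Asymptotic growth of the number of classes of real plane algebraic curves when the degree increases}, arXiv:math/0002213.

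\bibitem[La]{La} F.~Lazzeri, \emph{A theorem on the monodromy of isolated singularities}, Ast\'erisque 7--8 (1973), 269--275.

\bibitem[Le]{Le} L\^e D.T., \emph{Une application d'un th\'eor\`eme d'A'Campo \`a l'\'equisingularit\'e}, Indag. Math. 35 (1973), 403--409.

\bibitem[LR]{LR} L\^e D.T., C.P.~Ramanujam, \emph{The invariance of Milnor's number implies the invariance of the topological type}, Amer. J. Math. 98 (1976), 67--78.

\bibitem[Se]{Se} B.~Segre, \emph{Sul massimo numero di nodi delle superficie di dato ordine}, Boll. Un. Mat. Ital. (3) 2 (1947), 204--212.

\end{thebibliography}

\end{document}
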